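# Correlation Length and Néel Temperature of Antiferromagnets with Randomly Spaced Stripes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weakly coupled antiferromagnetic planes that are cut into ladders by randomly spaced stripes. We use the large-$N$ non-linear sigma model and keep the actual stripe pattern instead of averaging it. A single exponent $\kappa$, fixed by the distribution of the ladders, controls the low temperature behavior. For $\kappa<1$, a range that includes the approach to the critical doping, we prove that (i) the correlation length of a plane is $T^{-2\kappa/(1-\kappa)+o(1)}$, (ii) the ground state moment is the same as for a periodic arrangement of the same ladders, and (iii) the Néel temperature is $J_\perp^{(1-\kappa)/(2+2\kappa)+o(1)}$, where $J_\perp$ is the interplanar coupling. These power laws replace the exponential and logarithmic laws of the averaged theory. No single curve can therefore relate the Néel temperature to the moment.

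---

Charge stripes have been observed in doped cuprates [1], but their order is generally imperfect [2]. A theory of the magnetism should allow the distance between stripes to vary. Hone and Castro Neto [3] proposed that such variations are unimportant at long wavelengths. Building on the theory of undoped La$_2$CuO$_4$ [4], they replaced a general stripe pattern by a uniform sigma model with one anisotropy parameter. Their large-$N$ and one-loop analysis gives a correlation length exponential in $1/T$, and a Néel temperature $T_N$ that falls only logarithmically with $J_\perp$. Eliminating the anisotropy leaves one curve relating $T_N$ to the ground state moment.

Later work has refined this picture for regular systems, through simulations of ladder arrays [5] and of stacked planes [6], and through $1/N$ expansions [7]. The closest work on irregular systems is that of Mohan, Narayanan and Vojta [8]. They applied a strong-disorder renormalization group to the randomly layered classical Heisenberg magnet, which is equivalent to one striped plane at $T=0$. They predicted that rare weak regions make the transverse stiffness vanish in part of the ordered phase. Simulations support this [9], and planar magnets behave similarly [10]. We take the picture of rare barriers from these papers. We know of no determination of the thermal correlation length or of $T_N$ in this regime, and our purpose is to obtain both, with matching upper and lower bounds.

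We describe ladder $j=1,\dots,L$ of plane $l$ by an $N$-component field $\psi_{jl}$ of fixed length. As in [3], there is no topological term. With $\hbar$, $k_B$ and the spin wave velocity set to one, the action is

$$
S=\sum_{j,l}\int_0^{1/T}\!d\tau\!\int\! dy\Big\{\tfrac12(\partial_\tau\psi_{jl})^2+\tfrac12(\partial_y\psi_{jl})^2-J_j\,\psi_{jl}\cdot\psi_{j+1,l}+\tfrac12J_\perp(\psi_{j,l+1}-\psi_{jl})^2\Big\}.\tag{1}
$$

The stripes are straight, static and identical in all planes. The width of ladder $j$ enters through its gap $m_j$ when isolated at $T=0$. We assume that $J_j$ and $m_j$ lie between fixed positive bounds, and that the numbers $x_j=\ln(J_j/m_j^2)$ are independent and identically distributed. With $\mathbb E$ the average over patterns, we put

$$
W(I)=\sum_{j\in I}x_j,\qquad \delta=\mathbb E\,x_j,\qquad \kappa=\sup\{\mu:\ \mathbb E\,e^{-\mu x_j}\le1\}.\tag{2}
$$

We assume $\delta>0$, so that $\kappa>0$. The exponent $\kappa$ is familiar from random recursions and random Ising chains [11].

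As $N\to\infty$ the saddle point becomes exact. Let $h$ be the symmetric tridiagonal matrix with the Lagrange multipliers $\lambda_j$ on its diagonal and $h_{j,j+1}=-J_j$. We subtract from the length constraint that of an isolated ladder at $T=0$ and remove the cutoff. This gives

$$
[\,p(h)\,]_{jj}=\ln m_j^2,\qquad p(E)=\langle\ln(E+\epsilon_q)\rangle-F(E),\qquad F(E)=\langle f_T(E+\epsilon_q)\rangle .\tag{3}
$$

Here $\epsilon_q=2J_\perp(1-\cos q)$, the brackets average over $q$, and

$$
f_T(E)=\int_{-\infty}^{\infty}\frac{2\,dk}{\omega\,(e^{\omega/T}-1)},\qquad \omega=\sqrt{k^2+E}.
$$

All our results are statements about (3), with no further approximation. Throughout, $2J_\perp\le T^2\le1$. The letters $C,c$ denote positive constants independent of $L$, $T$ and $J_\perp$.

Write $G_s=(h+s)^{-1}$. The static susceptibility between the two end ladders is proportional to $G_0(1,L)$, and we define

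$$
\gamma(s)=-\frac1L\,\mathbb E\ln G_s(1,L),\qquad\text{so that}\qquad\gamma(s)-\gamma(0)=\frac1L\,\mathbb E\,\mathrm{Tr}\ln(1+s/h).\tag{4}
$$

The second form follows from Cramer's rule, as in the Herbert–Jones–Thouless formula [12]. Relations for $\gamma$ and for site averages are meant up to terms that vanish as $L\to\infty$, and this limit is always taken first. In this sense $\gamma(s)\ge0$ for $s>0$, because $G_s(1,L)\le1/s$.

If $\gamma(0)>0$, the system is paramagnetic, with correlation length $\xi=1/\gamma(0)$ across the stripes. If $\gamma(0)<0$, then (4) stays positive as $s\to0$. A finite part of the constraint is then carried by modes of vanishing energy, and the system is ordered. For a plane at $T=0$ this condensate is $M^2=\lim_{s\to0}[\gamma(s)-\gamma(0)]$, the mean square moment in units of $N/4\pi$.

We shall prove the following for $\kappa<1$. A single plane has

$$
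\xi=T^{-2\kappa/(1-\kappa)+o(1)}\quad(T\to0),\tag{5}
$$

and its ground state has

$$
M^2=\delta .\tag{6}
$$

The stack has

$$
T_N=J_\perp^{\,\zeta+o(1)}\quad(J_\perp\to0),\qquad \zeta=\frac{1-\kappa}{2(1+\kappa)} .\tag{7}
$$

Precisely, fix $\zeta_-<\zeta<\zeta_+$. For small $J_\perp$ the stack is ordered when $\sqrt{2J_\perp}\le T\le J_\perp^{\zeta_+}$ and paramagnetic when $J_\perp^{\zeta_-}\le T\le1$. For $\kappa\ge1$, and for periodic patterns with $\delta>0$, Eq. (6) still holds, $\xi$ exceeds every power of $1/T$, and the statement about order holds with $\zeta=0$.

A heuristic weak-link argument, in the spirit of [8,13], explains the exponents. A stretch with $W=-D$ acts as a bond of strength $e^{-D}$, and such barriers are a distance $\ell\sim e^{\kappa D}$ apart. The slab between two of them is correlated over a length $\ell/T$ along the stripes. Neighboring slabs decouple when $e^{-D}\ell/T\sim T$, which suggests (5). The planes lock when $J_\perp(\ell/T)^2\sim1$, which suggests (7). This argument ignores the fact that a thermally disordered piece between two barriers merges them into a stronger one. The main task below is to control all such mergers.

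We begin with the basic properties of (3). It is the stationarity condition for $\mathrm{Tr}\,\mathcal P(h)-\sum_j\lambda_j\ln m_j^2$, where $\mathcal P'=p$. Since $p$ increases from $-\infty$ to $\infty$, this function is strictly convex and coercive, and it decreases on moving inward from $\det h=0$. So (3) has exactly one positive definite solution.

This solution is bounded. Let $\Omega=\|h\|$. The matrix $\ln(\Omega+1)-p(h)$ is positive semidefinite, with diagonal $\ln[(\Omega+1)/m_j^2]$. Its off-diagonal elements are therefore at most $C\ln(\Omega+2)$ in size, and

$$[hp(h)]_{jj}\le\lambda_j\ln m_j^2+C\ln(\Omega+2).$$

On the other hand $EF(E)\le C$, so Jensen's inequality gives $[hp(h)]_{jj}\ge\lambda_j\ln\lambda_j-C$. Since $\Omega\le\max\lambda_j+C$, we conclude that $\Omega\le C$. As $F(E)\le\ln(\Omega+1)-p(E)$ on the spectrum, also $[F(h)]_{jj}\le C$.

We need some standard facts about tridiagonal matrices. Let $G_s^U$ be the Green function with the sites outside $U$ deleted. The elements of $G_s$ are positive, and they decrease when $s$ grows or sites are deleted. The same is true of $A_s(j,z)=G_s(j,z)/G_s(z,z)$, which is a coupling times a Green function of the chain with $z$ deleted. Deleting $z$ lowers $G_s(j,j)$ by exactly $A_s(j,z)^2G_s(z,z)$. So for an interval $U$ with outer neighbors $\partial U$,

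$$
0\le G_s(j,j)-G_s^U(j,j)\le\sum_{z\in\partial U}A_s(j,z)^2G_s(z,z).\tag{8}
$$

For any set $U$, the integral representation of the logarithm gives

$$
\ln\det(h_U+s)-\sum_{j\in U}[\ln(h+s)]_{jj}=\int_s^\infty\! ds'\sum_{j\in U}\big[G_{s'}(j,j)-G^U_{s'}(j,j)\big]\ge0 .\tag{9}
$$

We apply (9) to $I=[a,b]$ and to its complement, and use Cramer's rule. The result is

$$
G_s^I(a,b)\le\exp\Big\{\sum_{a\le j<b}\ln J_j-\sum_{j\in I}[\ln(h+s)]_{jj}\Big\}\le G_s(a,b).\tag{10}
$$

The part of the constraint carried by thermal modes is measured by

$$
w_j=\int_0^{T^2}\!ds\,\nu(s)\,G_s(j,j)=[\Phi(h)]_{jj},\qquad \nu(s)=\frac{T}{\sqrt{s+J_\perp}} ,\tag{11}
$$

where $\Phi(E)=\int_0^{T^2}\nu\,ds/(s+E)$. The function $f_T(E)$ is comparable to $T/\sqrt E$ for $E\le3T^2$, and it never exceeds $CT^2/E$. Hence for $E\le T^2$ both $F$ and $\Phi$ are comparable to $T(E+J_\perp)^{-1/2}\ln(2+J_\perp/E)$. For $E\ge T^2$, $\Phi$ is comparable to $T^2/E$. Thus $F\le C\Phi$ and $\Phi\le C(1+F)$. Also $\ln(1+T^2/E)\le C\Phi$, since $\nu\ge c$. With (3) these estimates give

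$$
w_j\le C,\qquad \ln m_j^2\le[\ln(h+2J_\perp)]_{jj}\le[\ln(h+T^2)]_{jj}\le\ln m_j^2+Cw_j ,\tag{12}
$$

$$
[(h+2J_\perp)^{-1/2}]_{jj}\le C/T,\qquad [\ln(1+2J_\perp/h)]_{jj}\le C\sqrt{J_\perp}/T .\tag{13}
$$

Taking $s=T^2$ in (10), we find that every interval obeys

$$
\sum_{j\in I}w_j\ge c_0\,[\,W(I)-2\ln(1/T)-C\,]\tag{14}
$$

for a constant $c_0>0$.

We turn to the correlation length, and first bound it from above. Let $\kappa<\mu<1$. Put $H=h+2J_\perp$, $G=H^{-1}$, $g_j=G(j,j)$ and $r(i,j)=G(i,j)/\sqrt{g_ig_j}\le1$. For $i\le j\le k$ we have $r(i,k)=r(i,j)r(j,k)$. For $I=[a,b]$, the resolvent identity gives

$$G(a-1,b+1)\le J_{a-1}J_b\,G^I(a,b)\,g_{a-1}g_{b+1}.$$

By (10) and (12), therefore,

$$
r(a-1,b+1)\le C_1e^{W(I)}\sqrt{g_{a-1}g_{b+1}} .\tag{15}
$$

Call $I$ an *$\ell$-barrier* if $C_1e^{W(I)}(2\ell)^{1/\mu}\le\frac12$. By Cramér's theorem, an interval whose length is a suitable multiple of $D$ has $W\le-D$ with probability $e^{-(\kappa+o(1))D}$. Since $\kappa<\mu$, a stretch of $\lfloor\ell/2\rfloor$ sites lacks an $\ell$-barrier with probability at most $\exp(-\ell^c)$ for large $\ell$.

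Let $\ell_0=\lceil C_2T^{-2\mu/(1-\mu)}\rceil$, with $C_2$ large. Call $i$ *regular* if, for every integer $\ell\ge\ell_0$, each such stretch within distance $2\ell$ of $i$ contains an $\ell$-barrier. A given block of $\ell_0$ sites is entirely regular with probability at least $\frac12$.

We claim that $g_i\le\ell_0^{1/\mu}$ at regular sites. Suppose not. Let $j$ maximize $g_j^\mu-|j-i|$, and put $\ell=\lceil g_j^\mu\rceil\ge\ell_0$. Then $|j-i|\le\ell$, and $g_k\le(2\ell)^{1/\mu}$ for $|k-j|\le\ell$. By (15), $r(j,j\pm\ell)\le\frac12$ whenever $j\pm\ell$ belongs to the chain. With $U=(j-\ell,j+\ell)\cap[1,L]$, Eq. (8) gives $G^U(j,j)\ge g_j/2$. Hölder's inequality for the spectral measure of $H_U$ now gives

$$
(g_j/2)^3\le[H_U^{-1/2}]_{jj}^2\,[H_U^{-2}]_{jj}\le CT^{-2}\,\ell\,g_j^2 .
$$

Here we used $[H_U^{-1/2}]_{jj}\le[H^{-1/2}]_{jj}$, Eq. (13), and $G^U(j,k)^2\le g_jg_k$. Thus $\ell^{1/\mu-1}\le C/T^2$, which is impossible for large $C_2$. The claim follows.

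By (15), each regular block reduces $r(1,L)$ by a factor of at least two. The same Hölder inequality on the whole chain gives $\max_j g_j\le CL/T^2$, so the factor $\sqrt{g_1g_L}$ does not affect $\gamma$. We obtain

$$
\gamma(2J_\perp)\ge c\,T^{2\mu/(1-\mu)}\qquad(\kappa<\mu<1).\tag{16}
$$

For $J_\perp=0$ this is the upper bound in (5).

For the lower bound, fix $0<\mu<\min(\kappa,1)$ and $0<\beta<2\mu/(1-\mu)$. Take $T$ small, and set

$$
\Gamma=\ln\frac1T,\quad \ell=\lfloor T^{-\beta}\rfloor,\quad n=\lceil\Gamma^{3/2}\rceil,\quad K=\lceil\sqrt n\,\rceil,\quad \Lambda=e^{\Gamma^{4/5}},\quad s_*=e^{-\Gamma^2}.\tag{17}
$$

The factor $\Lambda$ exceeds any fixed power of $\Gamma$ or of $e^K$, while $\Lambda=T^{-o(1)}$.

Call a region of $O(\ell)$ sites *typical* if each of its intervals of $n$ sites has $W\ge\delta n/2$. By Hoeffding's inequality this fails with probability at most $e^{-cn}$. We work in a typical region inside the chain, at least $n$ sites from the ends of the region. By (14), every interval of $n$ sites then contains a site with $w_j\ge\eta_0:=c_0\delta/4$.

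We first separate the barriers from one another. Put $\eta_i=\eta_0e^{-i}$ for $0\le i\le K$. Call a connected component $I$ of $\{j:w_j<\eta_i\}$ *light* if $\sum_Iw_j\le2K\eta_i$. Call a site a *marker* if it lies in no light component.

Suppose that $w_k<\eta_K$, and let $I_i$ be the component containing $k$ at level $i$. Summing a geometric series at each site gives

$$\sum_{i=0}^K\ \sum_{j\in I_i}w_j/\eta_i\le2|I_0|\le2n,$$

so some $I_i$ is light. Moreover, two components that touch or overlap are nested, so the neighbors of a maximal light component are markers. Consequently, consecutive markers $a<b$ satisfy

$$
b-a\le n,\qquad w_a,w_b\ge\eta_K,\qquad\sum_{a<j<b}w_j\le2K\min(w_a,w_b).\tag{18}
$$

Sites that are not markers have $w_j<\eta_0$.

Next let $v_j=G_0(j,L)>0$. It satisfies $hv\ge0$, with equality away from $L$. Hence neighboring values of $v$ differ by a bounded factor, and the maximum principle gives $A_s(k,z)\le v_k/v_z$. We regard the chain as a resistor network with resistances

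$$
R(a,b)=\sum_{a\le j<b}\frac1{J_jv_jv_{j+1}}=\frac{\det h_{(a,b)}}{v_av_b\prod_{a\le j<b}J_j}.\tag{19}
$$

The last equality is reduction of order for $hv=0$. Writing $W(a,b)$ for the sum over the open interval, we claim that consecutive markers obey

$$
v_av_bR(a,b)\le\Lambda\,e^{-W(a,b)} .\tag{20}
$$

To prove this, use $\det h_I\le\det(h_I+T^2)$ with $I=(a,b)$. By (9), (12) and (18), it suffices to bound the integral in (9), taken from $T^2$, by $CK$. We estimate its integrand by (8), with $z=a,b$.

For $s'\le T^2\le s$ we have $G_{s'}(j,j)\ge A_s(j,z)^2G_{s'}(z,z)$. Integrating against $\nu(s')$ gives $A_s(j,z)^2\le w_j/w_z$. By (18) and (12), the range $T^2\le s\le1$ therefore contributes at most

$$2K\int_{T^2}^1G_s(z,z)\,ds\le CK$$

for each $z$. For $s\ge1$, the identity $sG_s=1-hG_s$ gives $\sum_{j\ne z}G_s(j,z)^2/G_s(z,z)\le C/s^3$, which contributes a constant. This proves (20).

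We now bound $G_s$ in terms of the network. For markers $k\le a$, let $P(k,a)$ be the sum of $\min(v_j,v_k)^2$ over the markers $j\in[k,a]$. For $f_j=v_j\chi_j$, the condition $hv\ge0$ implies

$$
\langle f,(h+s)f\rangle\ge\sum_jJ_jv_jv_{j+1}(\chi_{j+1}-\chi_j)^2+s\sum_jv_j^2\chi_j^2 .
$$

Also $G_s(k,k)=\sup_f f_k^2/\langle f,(h+s)f\rangle$. Write $\chi_k=(\chi_k-\chi_j)+\chi_j$, average over $j$ with the weights that define $P$, and apply the Schwarz inequality. This gives the first of the bounds

$$
G_s(k,k)\le v_k^2\Big[R(k,a)+\frac1{sP(k,a)}\Big],\qquad G_s^{[1,z)}(k,k)\le v_k^2R(k,z)\quad(z>k).\tag{21}
$$

The second follows in the same way from $\chi_z=0$.

For markers $k<z\le k+2\ell$, define

$$
\Xi(k,z)=\max\ T^2v_k^4\,\frac{R(k,b)}{P(k,a)},\tag{22}
$$

where the maximum runs over consecutive markers $k\le a<b\le z$. Given $s$, let $a\le z$ be the last marker with $sR(k,a)P(k,a)\le1$. Then (21) bounds $G_s(k,k)$ by $2v_k^2/sP(k,a)$. If $a<z$, it also gives the bound $2v_k^2R(k,b)$ at the next marker $b$, and we take the geometric mean of the two. If $a=z$, the second bound in (21) is at most $v_k^2[R(k,z)/sP(k,z)]^{1/2}$. In all cases

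$$
G_s^{[1,z)}(k,k)\le\frac{2\sqrt\Xi}{T\sqrt s},\qquad G_s(k,k)\le\frac{2\sqrt\Xi}{T\sqrt s}+\frac{2v_k^2}{sP(k,z)} .\tag{23}
$$

Deleting $z$ changes $w_k$ by at most $(v_k/v_z)^2w_z$. It follows that

$$
w_k\le C\,(v_k/v_z)^2+C\,\Gamma^2\sqrt{\Xi(k,z)} .\tag{24}
$$

Indeed, this is trivial for $\Xi\ge1$. For $\Xi<1$, we integrate the first bound in (23) over $s_*\le s\le T^2$, using $\nu\le T/\sqrt s$. The range $s<s_*$ contributes at most $\sqrt\Xi$, because $v_k^2R(k,z)\le3\ell\,\Xi/T^2$.

Inequality (24) says that $v_z/v_k$ can be large only if a strong barrier, possibly a merged one, lies close to $k$. We sum over the mergers by a recursion, which we control through fractional moments, as in localization theory [14]. Put $Y(k,k)=1$. For any sites $k<z\le k+2\ell$, define by induction on $z-k$

$$
X(k,z)=\Lambda^6T^2\sum_{k\le a<b\le z}\frac{Y(a,k)\,e^{-W(a,b)}\,Y(b,z)}{a-k+1},\tag{25}
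$$

$$
Y(k,z)^\mu=\Lambda^\mu\big[1+X(k,z)^\mu\big]+\Lambda^{-2\mu}\sum_t\frac{2n}t\sum_{k<j<k+t}Y(j,z)^\mu ,\tag{26}
$$

where $t$ runs over the powers of two, $1,2,4,\dots$, not exceeding $z-k$. For $z<k$ we use the mirror images of these definitions. Thus $Y(k,z)$ depends only on the $x_j$ strictly between $k$ and $z$.

We claim that $v_z/v_k\le Y(k,z)$ for all markers $k,z$ within distance $2\ell$. We argue by induction on $|z-k|$, taking $k<z$; the other case is symmetric. Call a marker $j$ *low* if $v_j<v_k/\Lambda^2$. Call the pair $(k,z)$ *dense* if, for every $t$ in (26), fewer than $t/2n$ markers in $[k,k+t)$ are low.

Suppose the pair is not dense. Then for some $t$, at least $t/2n$ sites $j\in(k,k+t)$ satisfy $v_z/v_k\le Y(j,z)/\Lambda^2$. The last term of (26) then proves the claim.

Suppose the pair is dense. The interval $[k,k+t)$ contains at least $t/n$ markers, so for markers $k\le a<z$,

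$$
P(k,a)\ge\frac{v_k^2\,(a-k+1)}{4n\Lambda^4},\qquad\text{and hence}\qquad\Xi(k,z)\le\frac{v_k}{v_z}\,X(k,z).\tag{27}
$$

For the second inequality, expand $R$ in (22) over consecutive markers $a<b$. Then use (20), the monotonicity of $P$, and the inductive bounds $v_k/v_a\le Y(a,k)$ and $v_z/v_b\le Y(b,z)$. Inserting (27) and $w_k\ge\eta_K$ into (24) gives $v_z/v_k\le\Lambda(1+X)$. The first term of (26) now proves the claim.

A second induction gives

$$
\mathbb E\,Y(k,z)^\mu\le3\Lambda^\mu,\qquad\mathbb E\,X(k,z)^\mu\le T^{c}.\tag{28}
$$

The three factors in each numerator of (25) depend on disjoint intervals and are independent. The sum over $b$ converges, since $\mathbb Ee^{-\mu x_j}<1$ for $\mu<\kappa$. As the $\mu$th power is subadditive,

$$\mathbb EX^\mu\le C\Lambda^{8\mu}T^{2\mu}\ell^{1-\mu}.$$

This is at most $T^c$, because $\beta(1-\mu)<2\mu$. The last term of (26) has mean at most $C\Gamma n\Lambda^{-\mu}=o(1)$, which closes the induction.

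To bound $\gamma$, divide the chain into blocks $I$ of length $\ell$. Fischer's inequality, $\det(h+s_*)\le\prod_I\det(h_I+s_*)$, bounds $L\gamma(s_*)$ by the sum of the means of

$$B_I=\ln\det(h_I+s_*)-\sum_{j\in I}\ln J_j,$$

up to a constant. We always have $B_I\le C\ell$.

By (28), except with probability $e^{-cn}$, the neighborhood of $I$ is typical and all the relevant $Y$ are below $e^n$. Then $v$ varies by at most a factor $e^{Cn}$ over $I$ and its neighbors. Equation (19) gives $\ln\det h_I-\sum_I\ln J_j\le Cn$. Equation (21) gives $\mathrm{Tr}\ln(1+s_*/h_I)\le s_*\ell^2e^{Cn}\le1$. Hence $\mathbb EB_I\le Cn$, and

$$
\gamma(0)\le\gamma(s_*)\le Cn/\ell=T^{\beta-o(1)} .\tag{29}
$$

We may take $\beta$ arbitrarily close to $2\kappa/(1-\kappa)$, or arbitrarily large if $\kappa\ge1$. Together with (16), this proves (5). For a periodic pattern, $W(I)\ge\delta|I|-C$ holds deterministically, and the same proof applies with any $\mu<1$.

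The ground state moment follows quickly. At zero temperature and $J_\perp=0$, the trace of (3) gives $\gamma(0)=-\delta$. The derivation of (29) used only (11), (12) and $\nu\le T/\sqrt s$. These hold in the ground state with $\nu=1$, if $T$ is now read as an arbitrary small parameter. Thus $\gamma(s)\to0$ as $s\to0$, which proves (6).

We come finally to the Néel temperature. By (4), (13) and (16), for $\kappa<\mu<1$,

$$
\gamma(0)\ge c\,T^{2\mu/(1-\mu)}-C\sqrt{J_\perp}/T .
$$

This is positive when $T\ge CJ_\perp^{(1-\mu)/(2+2\mu)}$. Choosing $\mu$ close to $\kappa$ proves the paramagnetic half of (7).

Now let $\sqrt{2J_\perp}\le T\le J_\perp^{\zeta_+}$, and return to the parameters (17). We can choose $\beta$ with $2\zeta_+(1+\beta)>1$, so that $T/(\ell\sqrt{J_\perp})\le T^c$. Split the integral (11) at $s_*$, writing $w_k=w_k^<+w_k^>$. By (4), the mean of $w_k^<$ over sites and patterns is at most $(T/\sqrt{J_\perp})[\gamma(s_*)-\gamma(0)]$. For a marker $k$, Eq. (23) gives

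$$
w_k^>\le C\Gamma^2\Big[\sqrt{\Xi(k,z)}+\frac{T\,v_k^2}{\sqrt{J_\perp}\,P(k,z)}\Big].\tag{30}
$$

By (28) and Markov's inequality, the following hold for any given site $k$ with probability $1-o(1)$:

- The neighborhood of $k$ is typical.
- Every $z\in[k+\ell,k+\ell+n]$ has $Y(z,k)\le\Lambda^2$ and $X(k,z)\le T^c$.
- For every power of two $t\le2\ell$, fewer than $t/2n$ sites $j\in(k,k+t)$ have $Y(j,k)>\Lambda^2$.

If $k$ is a marker, choose a marker $z$ in the stated range. The pair $(k,z)$ is dense, because a low marker has $Y(j,k)>\Lambda^2$. Then (27) gives $\Xi\le\Lambda^2T^c$ and $P(k,z)\ge v_k^2\ell/\Lambda^5$, so that (30) is $o(1)$. If $k$ is not a marker, then $w_k<\eta_0$. On the exceptional event we use $w_k\le C$. The mean of $w_k^>$ is therefore at most $c_0\delta/4+o(1)$.

But (14), applied to the whole chain, shows that the mean of $w_k$ is at least $c_0\delta$. Hence

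$$
\frac{T}{\sqrt{J_\perp}}\,[\gamma(s_*)-\gamma(0)]\ge\frac{c_0\delta}{2}.
$$

By (29), the term in $\gamma(s_*)$ is at most $o(1)$. So $\gamma(0)\le-c\sqrt{J_\perp}/T<0$, and the stack is ordered. This completes the proof of (7).

An example shows how far these results depart from the averaged theory. Let two thirds of the ladders be wide, with $J_j/m_j^2=4$, and one third narrow, with $J_j/m_j^2=1/4$. In any arrangement covered above, $M^2=\frac23\ln2$. If the ladders are arranged periodically, $T_N$ exceeds every positive power of $J_\perp$. If they are arranged at random, then $\kappa=1/2$, so that $\xi=T^{-2+o(1)}$ and $T_N=J_\perp^{1/6+o(1)}$. The two samples have the same stripe density and the same moment, but the ratio of their Néel temperatures diverges as $J_\perp\to0$.

The regime $\kappa<1$ cannot be avoided near the critical doping. Suppose that doping lowers $\delta$ to zero while the fluctuations of $x_j$, of variance $\sigma^2>0$, stay fixed. Then $\kappa=2\delta/\sigma^2+O(\delta^2)$, and (6) and (7) combine to give

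$$
\lim_{J_\perp\to0}\frac{\ln T_N}{\ln J_\perp}=\frac12-\frac{2M^2}{\sigma^2}+O(M^4).\tag{31}
$$

For randomly spaced stripes this relation takes the place of the curve proposed in [3]. It involves the variance of the stripe pattern as well as the moment.

Our proofs apply at $N=\infty$, and they determine exponents but not prefactors. The weak-link argument does not depend on $N$, so we expect the same exponents for $N=3$, although we have not proved this. For $\kappa\ge1$ our bounds are consistent with the usual exponential and logarithmic laws but do not establish them.

---

[1] J. M. Tranquada *et al.*, Nature **375**, 561 (1995).

[2] O. Zachar, arXiv:cond-mat/9911171.

[3] D. Hone and A. H. Castro Neto, arXiv:cond-mat/9701042; A. H. Castro Neto and D. Hone, Phys. Rev. Lett. **76**, 2165 (1996).

[4] S. Chakravarty, B. I. Halperin and D. R. Nelson, Phys. Rev. B **39**, 2344 (1989).

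[5] J. Tworzydło, O. Y. Osman, C. N. A. van Duin and J. Zaanen, arXiv:cond-mat/9804012; Y. J. Kim *et al.*, arXiv:cond-mat/9902248.

[6] C. Yasuda *et al.*, Phys. Rev. Lett. **94**, 217201 (2005); D. X. Yao and A. W. Sandvik, arXiv:cond-mat/0606341.

[7] V. Yu. Irkhin and A. A. Katanin, arXiv:cond-mat/9703013; A. Praz, C. Mudry and M. B. Hastings, arXiv:cond-mat/0606032.

[8] P. Mohan, R. Narayanan and T. Vojta, Phys. Rev. B **81**, 144407 (2010).

[9] F. Hrahsheh, H. Barghathi and T. Vojta, arXiv:1109.4172.

[10] P. Mohan, P. M. Goldbart, R. Narayanan, J. Toner and T. Vojta, arXiv:1003.5201; D. Pekker, G. Refael and E. Demler, arXiv:1003.4723.

[11] H. Kesten, Acta Math. **131**, 207 (1973); F. Iglói and H. Rieger, Phys. Rev. E **58**, 4238 (1998).

[12] D. C. Herbert and R. Jones, J. Phys. C **4**, 1145 (1971); D. J. Thouless, J. Phys. C **5**, 77 (1972).

[13] S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981).

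[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
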